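\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\ord}{\operatorname{ord}}

\title{Ramified primes and digit exchanges\\ in beta expansions of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
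\maketitle
\tableofcontents

\begin{abstract}
We give effective power lower bounds for the number of digit exchanges of algebraic numbers in quasi-Pisot and quasi-Salem bases. Kaneko and Kawashima proved such a bound for numbers having a suitable denominator. We show that a ramified prime can take the place of the denominator. This gives power bounds for many algebraic integers, in ordinary, negative and rotational beta expansions. In the golden mean base, for example, it covers every number that generates a nontrivial Galois extension of $\Q(\sqrt5)$. Under the hypothesis of Kaneko and Kawashima, we also remove their restriction on the digits and, for quasi-Pisot bases, the logarithmic factor in their bound.
\end{abstract}

\section{Introduction}

For a real number $\beta>1$, the $\beta$-expansion of R\'enyi \cite{Re} extends the usual expansion in an integer base. Borel \cite{Bo} expected the digits of an algebraic irrational number to behave like those of a random number. In particular, a positive proportion of the digits should differ from their successors. The known lower bounds are far smaller. The subject of this paper is the class of algebraic numbers for which one can prove that at least a power of $N$ of the first $N$ digits differ from their successors.

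We use the bases introduced by Kaneko and Kawashima \cite{KK}. Let $\beta\in\C$ be an algebraic integer with $|\beta|>1$ whose conjugates other than $\beta$ and $\overline\beta$ lie in the closed unit disc. It is a \emph{quasi-Salem number} if one of them lies on the unit circle, and a \emph{quasi-Pisot number} otherwise. Pisot numbers, Salem numbers and their negatives are examples.

The following notation is fixed throughout. We put $k=\Q(\beta)\subset\C$ and write $\cO$ for its ring of integers. For $N\ge3$ we put
\[
L(N)=\begin{cases}1&\text{if $\beta$ is a quasi-Pisot number},\\ \log N&\text{if $\beta$ is a quasi-Salem number}.\end{cases}
\]
The sum of the base-$p$ digits of an integer $n\ge0$ is denoted by $w_p(n)$. All constants implied by $\ll$ and $\gg$ are positive and effectively computable. By a \emph{representation} of $\xi\in\C$ with digits in a finite set $S\subset k$ we mean a sequence $\mathbf t=(t_n)_{n\ge1-r}$ in $S$, for some $r\ge0$, such that
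\[
\xi=\sum_{n=1-r}^\infty t_n\beta^{-n}.
\]
Its number of digit exchanges is
\[
\gamma(\mathbf t;N)=\Card\{n\mid 1\le n\le N,\ t_n\ne t_{n+1}\}.
\]
When $\beta>1$ and $\mathbf t$ is the $\beta$-expansion of $\xi\ge0$, we write $\gamma(\beta,\xi;N)$.

Let $\xi\notin k$ be algebraic, of degree $D$ over $k$. Bugeaud and Evertse \cite{BE} for integer bases, and Bugeaud \cite{Bu} for Pisot and Salem bases, proved that
\begin{equation}\label{eq:BE}
\gamma(\beta,\xi;N)\gg\frac{(\log N)^{3/2}}{(\log\log N)^{1/2}}
\end{equation}
for large $N$. Much more is known about the number of nonzero digits. In base $2$ it is $\gg N^{1/D}$, by a theorem of Bailey, Borwein, Crandall and Pomerance \cite{BBCP} whose method goes back to Erd\H{o}s \cite{Er}. In Pisot and Salem bases it is $\gg(N/\log N)^{1/D}$ by a theorem of Kaneko \cite{K3}; see \cite{KST} for a recent extension. These proofs use the nonnegativity of the digits to show that certain tails do not vanish. Digit exchanges lead to the signed sequence $t_{n+1}-t_n$, so another reason for nonvanishing is needed. Kaneko \cite{K1,K2} found one in divisibility conditions on the minimal polynomial. The general result of this kind is the following.

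\begin{theorem}[{\cite[Theorem 2.1]{KK}}]\label{thm:KK}
Let $\beta$ be a quasi-Pisot or quasi-Salem number. Let $S\subset\Z[\beta]$ be a finite set containing $0$, and contained either in $\Z$ or in the ring of integers of an imaginary quadratic subfield of $k$. Let $\mathbf t$ be a representation, with digits in $S$, of a number $\xi$ of degree $D$ over $k$. Suppose that $\sum_{i=0}^DA_i\xi^i=0$ with $A_i\in\Z[\beta]$ and $A_D\neq0$, and that some nonzero $u\in\Z[\beta]$ satisfies
\[
\frac{(\beta-1)^{D-i}A_i}{u}\in\Z[\beta]\quad(1\le i\le D),\qquad
\frac{(\beta-1)^{D}\beta^nA_0}{u}\notin\Z[\beta]\quad(n\ge1).
\]
Then $\gamma(\mathbf t;N)\gg(N/\log N)^{1/D}$ for all large $N$.
\end{theorem}

The hypothesis asks $\xi$ to have a denominator. In base $2$ it holds for $1/\sqrt3$ but not for $\sqrt3$. When $\Z[\beta]=\cO$, it fails for every algebraic integer.

Our main result replaces the denominator by a weaker local condition, which is also satisfied in the presence of ramification. The approximation argument that we use is the one of \cite{Er,BBCP,KK}. The new step applies the Frobenius congruence to the partial sums of the expansion. Congruences for $p$-th powers were applied to traces in group rings by Zalesskii \cite{Za}. The parity of the coefficients of a square was used by Vandehey \cite{Va} to improve the constant in the count of nonzero binary digits of $\sqrt2$.

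The results are stated in Section 2, where Remark \ref{rem:limits} explains what they leave open. Section 3 treats negative and rotational beta expansions. The proofs are in Section 4.

\section{Main results}

We first describe the local condition. Let $\eta$ be an algebraic number, and put $K=k(\eta)$ and $D=[K:k]$. Let $\fp$ be a nonzero prime ideal of $\cO$, lying above the rational prime $p$. We write $\cO_\fp\subset k$ for the localization of $\cO$ at $\fp$, and $\cB$ for the integral closure of $\cO_\fp$ in $K$. For a prime $\fP$ of $K$ above $\fp$, let $e_\fP$ be its ramification index over $\fp$. We call $\fP$ a \emph{pole} of $\eta$ if $\ord_\fP\eta<0$.

We say that $\fp$ is an \emph{obstructing prime} for $\eta$ if $\fp\nmid\beta$ and
\begin{equation}\label{eq:obs}
\text{every prime $\fP$ of $K$ above $\fp$ has $e_\fP\ge2$ or is a pole of $\eta$.}
\end{equation}
Condition \eqref{eq:obs} says that the minimal polynomial of $\eta$ over $k$ has no integral root in any unramified extension of the completion of $k$ at $\fp$.

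For such a prime, let $v$ be the least nonnegative integer with
\[
\fp^v\cB\subset\cO_\fp+\cO_\fp\eta+\dots+\cO_\fp\eta^{D-1}.
\]
Put $\kappa=3$ if $p=2$ and some $e_\fP$ is odd and greater than $1$. Put $\kappa=2$ otherwise. Let $q$ be the least power of $p$ with $q\ge D$. We define $M(\eta,\fp)$ to be the least of the following numbers whose condition holds:
\begin{itemize}
\item[(a)] $D$, if every prime of $K$ above $\fp$ is a pole of $\eta$;
\item[(b)] $(D-1)\bigl((p-1)(v+1)+\kappa\bigr)$, if $D\ge2$;
\item[(c)] $2D-1+w_p(q-D)$, if $D\ge2$ and, for some $c\in\cO_\fp$, the minimal polynomial of $\eta-c$ over $k$ is an Eisenstein polynomial over $\cO_\fp$.
\end{itemize}
If $D=1$, then (a) applies, so $M(\eta,\fp)$ is always defined.

\begin{theorem}\label{thm:main}
Let $\beta$ be a quasi-Pisot or quasi-Salem number, let $\xi$ be an algebraic number, and let $\fp$ be an obstructing prime for $\eta=(\beta-1)\xi$. Let $\mathbf t$ be a representation of $\xi$ with digits in a finite set $S\subset\cO_\fp$. Then there are effectively computable positive numbers $C_1$ and $C_2$ such that
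\[
\gamma(\mathbf t;N)\ge C_1\left(\frac{N}{L(N)}\right)^{1/M(\eta,\fp)}\qquad\text{for all }N\ge C_2.
\]
\end{theorem}

When all primes above $\fp$ are ramified, the hypothesis depends only on the field generated by $\xi$.

\begin{corollary}\label{cor:galois}
Let $\beta$ be a quasi-Pisot or quasi-Salem number. Let $\xi$ be an algebraic number such that $k(\xi)/k$ is a Galois extension ramified at some prime ideal not dividing $\beta$. Let $\mathbf t$ be a representation of $\xi$ with digits in any finite subset of $k$. Then there is an effectively computable $\delta>0$ such that $\gamma(\mathbf t;N)\gg N^\delta$ for all large $N$.
\end{corollary}

By Hermite's theorem, for given $\beta$ the ramification condition excludes only finitely many Galois extensions of each degree. In particular, the corollary applies to all numbers of degree $2$ over $k$ outside finitely many fields.

Case (a) is an instance of the following sharpening of Theorem \ref{thm:KK}.

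\begin{theorem}\label{thm:ring}
Let $\beta$ be a quasi-Pisot or quasi-Salem number, and let $A$ be a subring of $k$ containing $\beta$ and $\beta^{-1}$. Let $\mathbf t$ be a representation of $\xi$ with digits in a finite subset of $A$, and put $\eta=(\beta-1)\xi$. Suppose that
\begin{equation}\label{eq:ring}
\sum_{i=0}^DB_i\eta^i=0\quad\text{with}\quad B_1,\dots,B_D\in A,\quad B_0\in k\setminus A.
\end{equation}
Then there are effectively computable positive numbers $C_3$ and $C_4$ such that $\gamma(\mathbf t;N)\ge C_3(N/L(N))^{1/D}$ for all $N\ge C_4$.
\end{theorem}

Taking $A=\Z[\beta,\beta^{-1}]$ and $B_i=(\beta-1)^{D-i}A_i/u$, we recover Theorem \ref{thm:KK}. The digits may now be arbitrary elements of $\Z[\beta]$, and for quasi-Pisot bases the bound becomes $N^{1/D}$.

\begin{remark}\label{rem:limits}
One would like to have the conclusion of Theorem \ref{thm:KK} for every algebraic $\xi\notin k$. We fall short of this in two respects. First, some numbers have no obstructing prime. Examples are $\sqrt2$ in base $2$ and the real root of $X^3-X-1$ in any integer base. Second, the exponents in cases (b) and (c) are smaller than $1/D$ and depend on $p$. In case (c) with $p$ fixed, we have $M(\eta,\fp)\le2D+O(\log D)$.
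\end{remark}

Both theorems follow from a statement on nonzero digits in which no sign condition is imposed. For a sequence $\mathbf s=(s_n)_{n\ge0}$, put
\[
\lambda(\mathbf s;N)=\Card\{n\mid0\le n<N,\ s_n\ne0\}.
\]

\begin{theorem}\label{thm:signed}
Let $\beta$ be a quasi-Pisot or quasi-Salem number. Let $\mathbf s$ take its values in a finite set $S\subset k$, and suppose that $\eta=\sum_{n\ge0}s_n\beta^{-n}$ is algebraic. Assume one of the following.
\begin{itemize}
\item[{\rm(i)}] $\fp$ is an obstructing prime for $\eta$, $S\subset\cO_\fp$, and $M=M(\eta,\fp)$.
\item[{\rm(ii)}] Relation \eqref{eq:ring} holds for a subring $A$ of $k$ containing $S$, $\beta$ and $\beta^{-1}$, and $M=D$.
\end{itemize}
Then there are effectively computable positive numbers $C_5$ and $C_6$ such that $\lambda(\mathbf s;N)\ge C_5(N/L(N))^{1/M}$ for all $N\ge C_6$.
\end{theorem}

In the examples, all estimates hold for every sufficiently large $N$.

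\begin{example}\label{ex:radical}
Let $\beta$ be a Pisot or Salem number. Let $p$ be a prime number that is unramified in $k$ and coprime to $\beta(\beta-1)$, and let $D\ge2$. The number $p^{-1/D}$ is treated in \cite{KK}. We take instead the algebraic integer $\xi=p^{1/D}$. Then $\eta$ is a root of $X^D-(\beta-1)^Dp$, which is an Eisenstein polynomial at each $\fp$ above $p$. By case (c),
\[
\gamma(\beta,p^{1/D};N)\gg\left(\frac N{L(N)}\right)^{1/(2D-1+w_p(q-D))}.
\]
For instance, $\gamma(2,\sqrt3;N)\gg N^{1/4}$ and $\gamma(2,\sqrt[3]3;N)\gg N^{1/5}$.

Primes dividing $\beta-1$ can also be used. For $\xi=\sqrt2$ in base $3$ we have $\eta=2\sqrt2$, $p=2$, $v=1$ and $\kappa=2$. Case (b) gives $\gamma(3,\sqrt2;N)\gg N^{1/4}$.
\end{example}

\begin{example}\label{ex:golden}
Let $\beta=(1+\sqrt5)/2$, which is a unit. By Minkowski's bound, the discriminant $\Delta$ of a number field of degree $n$ satisfies
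\begin{equation}\label{eq:mink}
|\Delta|^{1/n}\ge\frac\pi4\left(\frac{n^n}{n!}\right)^{2/n}.
\end{equation}
The right-hand side increases with $n$ and exceeds $2.5$ for $n=4$. An extension of $k=\Q(\sqrt5)$ unramified at all prime ideals would have $|\Delta|^{1/n}=\sqrt5<2.5$. So every nontrivial extension of $k$ is ramified at some prime ideal. Hence Corollary \ref{cor:galois} applies to \emph{every} $\xi\notin k$ for which $k(\xi)/k$ is Galois, and in particular to every $\xi$ of degree $2$ over $k$. Example \ref{ex:radical} gives $\gamma(\beta,\sqrt2;N)\gg N^{1/3}$.
\end{example}

\section{Application to negative and rotational beta expansions}

Our theorems do not depend on the algorithm that produces the digits. They therefore apply to the other numeration systems considered in \cite{KK}.

Let $\beta>1$. The negative beta expansion of Ito and Sadahiro \cite{IS}, and its variant studied by Liao and Steiner \cite{LS}, give representations of real numbers in base $-\beta$ with bounded rational integer digits. We write $\gamma(-\beta,\xi;N)$ for the number of digit exchanges in either one.

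\begin{example}
Let $\beta$ be a Pisot or Salem number. Let $p$ be a prime number that is unramified in $k$ and coprime to $\beta(\beta+1)$. Let $\xi$ be a real root of a monic polynomial in $\Z[X]$ of degree $D\ge2$ that is Eisenstein at $p$. Then $\eta=-(\beta+1)\xi$ is a root of an Eisenstein polynomial at each $\fp$ above $p$. Theorem \ref{thm:main}, applied to the base $-\beta$, gives
\[
\gamma(-\beta,\xi;N)\gg\left(\frac N{L(N)}\right)^{1/(2D-1+w_p(q-D))}.
\]
\end{example}

Now let $\beta\notin\R$, and let $\tau_1,\tau_2\in\C$ be linearly independent over $\R$. Put $F=[-\frac12,\frac12)\tau_1+[-\frac12,\frac12)\tau_2$. The rotational beta expansion of Akiyama and Caalim \cite{AC} iterates the map of $F$ that multiplies by $\beta$ and reduces modulo $\Z\tau_1+\Z\tau_2$. The digits are the lattice points subtracted, and they form a finite set. A general complex number is first moved into $F$ by a power of $\beta^{-1}$. For a quasi-Pisot or quasi-Salem base, Corollary \ref{cor:galois} applies to these expansions for any choice of $\tau_1,\tau_2\in k$. It also applies to the zeta-expansions described in \cite[Section 3]{KK}, whose digits are rational integers.

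\begin{example}
Let $\beta$ be a nonreal root of $X^3+X^2-1$, and take $\tau_1=1$ and $\tau_2=\beta$. The real root is $0.7548\ldots$ and the product of the roots is $1$, so $\beta$ is a quasi-Pisot number. Both $\beta$ and $\beta-1$ are units. The cubic field $k$ has no quadratic subfield, so Theorem \ref{thm:KK} allows only rational digits in this base.

The discriminant of $k$ is $-23$, and $23^{1/3}<3$. The right-hand side of \eqref{eq:mink} exceeds $3$ for $n\ge6$. As in Example \ref{ex:golden}, Corollary \ref{cor:galois} therefore gives a power lower bound for the rotational beta expansion of every $\xi\notin k$ for which $k(\xi)/k$ is Galois.

For a concrete case, take $\xi=\sqrt{-1}$. The prime $2$ is inert in $k$, and $\eta-(\beta-1)$ is a root of the Eisenstein polynomial $X^2+2(\beta-1)X+2(\beta-1)^2$. Hence the rotational beta expansion $\mathbf t$ of $\sqrt{-1}$ satisfies $\gamma(\mathbf t;N)\gg N^{1/3}$.
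\end{example}

\section{Proof of main results}

\subsection{Reduction to Theorem \ref{thm:signed}}

Let $\mathbf t$ be a representation of $\xi$, and put $t_{-r}=0$. Then
\[
(\beta-1)\xi=\sum_{n=-r}^\infty(t_{n+1}-t_n)\beta^{-n}=\sum_{n=0}^\infty s_n\beta^{-n},
\]
where
\[
s_0=\sum_{n=-r}^0(t_{n+1}-t_n)\beta^{-n},\qquad s_n=t_{n+1}-t_n\quad(n\ge1).
\]
The sequence $\mathbf s$ takes finitely many values, and they lie in any ring containing $\beta$ and the digits $t_n$. Also $\gamma(\mathbf t;N)\ge\lambda(\mathbf s;N)-1$. So Theorems \ref{thm:main} and \ref{thm:ring} follow from parts (i) and (ii) of Theorem \ref{thm:signed}, respectively.

For Corollary \ref{cor:galois}, multiply $\xi$ and the digits by a positive integer so that the digits lie in $\cO$. This changes neither $k(\xi)$ nor $\gamma(\mathbf t;N)$. In a Galois extension, all primes above $\fp$ have the same ramification index. Hence a ramified prime $\fp\nmid\beta$ is obstructing for $\eta=(\beta-1)\xi$, and we may take $\delta=1/(M(\eta,\fp)+1)$.

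\subsection{Preliminaries for the proof of Theorem \ref{thm:signed}}

Put
\[
\Gamma=\{0\}\cup\{n\mid s_n\ne0\},\qquad\Lambda(N)=\Card(\Gamma\cap[0,N)).
\]
Let $j\Gamma$ be the set of sums of $j$ elements of $\Gamma$, with $0\Gamma=\{0\}$. Then $j\Gamma\subset(j+1)\Gamma$, and $j\Gamma$ has at most $\Lambda(N)^j$ elements less than $N$.

Let $m\ge1$ be an integer. We call a set $E\subset\Z_{\ge0}$ \emph{$m$-small} if there is a positive integer $C$ such that
\[
\Card(E\cap[0,N))\le C\,L(N)\,\Lambda(CN)^m\qquad\text{for all integers }N\ge3.
\]
Subsets and finite unions of $m$-small sets are $m$-small. If $E$ is $m$-small, then $E$ and $E+j\Gamma$ are $(m+j)$-small. For a fixed prime number $p$, the set $\{R\mid pR\in E\}$ is then also $m$-small, since $L(pN)\ll L(N)$.

To prove Theorem \ref{thm:signed}, it is enough to show that
\begin{equation}\label{eq:goal}
\Z_{\ge0}\ \text{is $M$-small.}
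\end{equation}
Indeed, \eqref{eq:goal} gives $N\le CL(N)\Lambda(CN)^M$. Replacing $N$ by $\lfloor N/C\rfloor$, we get $\Lambda(N)\gg(N/L(N))^{1/M}$ for $N\ge3C$, and $\lambda(\mathbf s;N)\ge\Lambda(N)-1$.

For $h=\sum_{n\ge0}h_nz^n\in k[[z]]$, we denote the partial sums of the coefficients by
\[
h[R]=h_0+h_1+\dots+h_R\qquad(R\ge0).
\]
We call $h$ \emph{$m$-thin} if $\{R\mid h[R]\ne0\}$ is $m$-small. The $m$-thin series form a $k$-vector space. From
\begin{equation}\label{eq:conv}
(gh)[R]=\sum_{n=0}^Rg_n\,h[R-n]
\end{equation}
we see that $gh$ is $(m+j)$-thin whenever $h$ is $m$-thin and $g$ is supported on $j\Gamma$.

We shall work with the series
\[
f=\sum_{n\ge0}s_n\beta^{-n}z^n,
\]
which is supported on $\Gamma$. The next lemma is the only place where the complex absolute values are used. Its proof estimates the tails $Y_R$ that appear in \cite{BBCP,KK}.

\begin{lemma}\label{lem:thin}
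Let $G\in k[X]$ have degree at most $m$, and suppose that $G(\eta)=0$. Then $G(f)$ is $m$-thin.
\end{lemma}

\begin{proof}
Write $G(\sum_ns_nz^n)=\sum_n\rho(n)z^n$, so that $G(f)=\sum_n\rho(n)\beta^{-n}z^n$. Since $S$ is finite, we may multiply $G$ by a positive integer and assume that all $\rho(n)$ lie in $\cO$. Expanding the powers shows that $\rho$ is supported on $m\Gamma$ and that, for every embedding $\sigma\colon k\to\C$,
\begin{equation}\label{eq:rho}
|\sigma\rho(n)|\ll(n+1)^m,\qquad\sum_{n<N}|\sigma\rho(n)|\ll\Lambda(N)^m.
\end{equation}
Put $Y_R=\beta^R\,G(f)[R]$. Since $\sum_n\rho(n)\beta^{-n}=G(\eta)=0$, we have
\begin{equation}\label{eq:Y}
Y_R=\sum_{n\le R}\rho(n)\beta^{R-n}=-\sum_{n>R}\rho(n)\beta^{R-n}.
\end{equation}
The first expression shows that $Y_R\in\cO$. If $|\sigma\beta|>1$, then $\sigma$ is the inclusion or its complex conjugate, so $|\sigma Y_R|=|Y_R|$.

Suppose that $\beta$ is a quasi-Pisot number. The second expression in \eqref{eq:Y} gives
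\[
\sum_{R<N}|Y_R|\ll\sum_{n<2N}|\rho(n)|+\sum_{n\ge2N}(n+1)^m|\beta|^{-n/2}\ll\Lambda(2N)^m.
\]
For $|\sigma\beta|<1$, the first expression gives
\[
\sum_{R<N}|\sigma Y_R|\le\frac1{1-|\sigma\beta|}\sum_{n<N}|\sigma\rho(n)|\ll\Lambda(N)^m.
\]
Every nonzero $Y\in\cO$ satisfies $\sum_\sigma|\sigma Y|\ge1$. Hence the number of $R<N$ with $Y_R\ne0$ is $\ll\Lambda(2N)^m$.

Suppose next that $\beta$ is a quasi-Salem number. Put $d=[k:\Q]$, and let $R<N$ with $Y_R\ne0$. For $|\sigma\beta|\le1$, \eqref{eq:rho} and \eqref{eq:Y} give $|\sigma Y_R|\ll N^m$. The norm of $Y_R$ is a nonzero rational integer, so
\[
|Y_R|\gg N^{-md}.
\]
On the other hand, if $\rho$ vanishes on $(R,R+J]$, then
\[
|Y_R|\ll\sum_{j>J}(N+j)^m|\beta|^{-j}\ll N^m|\beta|^{-J/2}.
\]
These bounds are incompatible for $J=\lceil C'\log N\rceil$ if the constant $C'$ is large enough. So $(R,R+J]$ meets $m\Gamma$. The number of such $R<N$ is at most $J\Lambda(N+J)^m$, as required.
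\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed} under assumption {\rm(ii)}]
Let $G=\sum_{i=0}^DB_iX^i$. Since $f\in A[[z]]$, every partial sum $G(f)[R]$ lies in $B_0+A$ and is therefore nonzero. By Lemma \ref{lem:thin}, $\Z_{\ge0}$ is $D$-small. This is \eqref{eq:goal}.
\end{proof}

\subsection{Relation between the partial sums of $h$ and $h^p$}

From now on we assume (i). Let $\varpi$ generate the maximal ideal of $\cO_\fp$. Since $\fp\nmid\beta$, we have $f\in\cO_\fp[[z]]$.

We call $h\in k[[z]]$ \emph{$m$-integral} if $\{R\mid h[R]\notin\cO_\fp\}$ is $m$-small. The $m$-integral series form an $\cO_\fp$-module that contains $\cO_\fp[[z]]$ and all $m$-thin series. By \eqref{eq:conv}, if $h$ is $m$-integral and $g\in\cO_\fp[[z]]$ is supported on $j\Gamma$, then $gh$ is $(m+j)$-integral.

No partial sum of the constant series $1/\varpi$ lies in $\cO_\fp$. So \eqref{eq:goal} is equivalent to
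\begin{equation}\label{eq:goal2}
1/\varpi\ \text{is $M$-integral.}
\end{equation}

The first lemma replaces an $m$-integral series by one with integral coefficients, without enlarging its support.

\begin{lemma}\label{lem:product}
Let $a\ge1$ be an integer.
\begin{itemize}
\item[{\rm(1)}] If $h$ is $m$-integral and supported on $a\Gamma$, then there is $h^\circ\in\cO_\fp[[z]]$, supported on $a\Gamma$, such that $h-h^\circ$ is $m$-thin.
\item[{\rm(2)}] If $h^{(1)},\dots,h^{(\ell)}$ are such series, then $\prod_ih^{(i)}-\prod_i(h^{(i)})^\circ$ is $(m+(\ell-1)a)$-thin. In particular, $\prod_ih^{(i)}$ is $(m+(\ell-1)a)$-integral.
\end{itemize}
\end{lemma}

\begin{proof}
A series is determined by its partial sums. Define $h^\circ$ by
\[
h^\circ[R]=\begin{cases}h[R]&\text{if }h[R]\in\cO_\fp,\\0&\text{otherwise.}\end{cases}
\]
Then $h^\circ\in\cO_\fp[[z]]$, and $h-h^\circ$ is $m$-thin. If $R\notin a\Gamma$, then $R\ge1$ and $h[R]=h[R-1]$. Hence $h^\circ[R]=h^\circ[R-1]$, and the coefficient of $z^R$ in $h^\circ$ is zero. This proves (1).

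For (2), replace the factors one at a time. The difference becomes a sum of $\ell$ terms. Each is the product of an $m$-thin series $h^{(i)}-(h^{(i)})^\circ$ and a series supported on $(\ell-1)a\Gamma$.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $h\in\cO_\fp[[z]]$. If $h^p/\varpi$ is $m$-integral, then so is $h/\varpi$.
\end{lemma}

\begin{proof}
The residue field of $\cO_\fp$ has characteristic $p$, so $h^p\equiv\sum_nh_n^pz^{pn}$ modulo $\varpi$. Therefore
\[
h^p[pR]\equiv\sum_{n\le R}h_n^p\equiv h[R]^p\pmod\varpi.
\]
Let $E=\{R\mid h^p[R]\notin\varpi\cO_\fp\}$, which is $m$-small by assumption. The congruence shows that $h[R]\notin\varpi\cO_\fp$ only if $pR\in E$. The set of such $R$ is $m$-small.
\end{proof}

We now transfer these lemmas to the field $K=k(\eta)$. Assume $D\ge2$ and put $a=D-1$. For $x\in K$, let $G_x\in k[X]$ be the polynomial of degree at most $a$ with $G_x(\eta)=x$, and put $f_x=G_x(f)$. The map $x\mapsto f_x$ is $k$-linear, and $f_x$ is supported on $a\Gamma$. Applying Lemma \ref{lem:thin} to $G_{x_1}\cdots G_{x_\ell}-G_{x_1\cdots x_\ell}$, we find that
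\begin{equation}\label{eq:mult}
f_{x_1}\cdots f_{x_\ell}-f_{x_1\cdots x_\ell}\ \text{is $\ell a$-thin.}
\end{equation}
Put
\[
\cM_m=\{x\in K\mid f_x\text{ is $m$-integral}\}.
\]
These $\cO_\fp$-modules increase with $m$, and each contains $1,\eta,\dots,\eta^{D-1}$.

\begin{lemma}\label{lem:modules}
Let $m\ge a$.
\begin{itemize}
\item[{\rm(1)}] A product of $\ell$ elements of $\cM_m$ lies in $\cM_{m+(\ell-1)a}$.
\item[{\rm(2)}] If $x\in\cM_m$ and $x^p/\varpi\in\cM_m$, then $x/\varpi\in\cM_{m+(p-1)a}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\ell a\le m+(\ell-1)a$, part (1) follows from Lemma \ref{lem:product} (2) and \eqref{eq:mult}.

For (2), put $m'=m+(p-1)a$, and let $h=(f_x)^\circ$ be given by Lemma \ref{lem:product}. By that lemma and \eqref{eq:mult}, the series
\[
h^p-f_{x^p}=\bigl(h^p-(f_x)^p\bigr)+\bigl((f_x)^p-f_{x^p}\bigr)
\]
is $m'$-thin. As $f_{x^p}/\varpi$ is $m$-integral, $h^p/\varpi$ is $m'$-integral. By Lemma \ref{lem:frob}, $h/\varpi$ is $m'$-integral. Finally, $(f_x-h)/\varpi$ is $m$-thin, so $f_{x/\varpi}=f_x/\varpi$ is $m'$-integral.
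\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:signed}}

We prove the estimate for each of the three values in the definition of $M(\eta,\fp)$.

\medskip
\emph{Case} (a). The number $1/\eta$ has positive order at every prime above $\fp$. So all coefficients of its minimal polynomial over $k$, except the leading one, lie in $\varpi\cO_\fp$. Multiplying the equation for $1/\eta$ by $\eta^D/\varpi$, we obtain \eqref{eq:ring} with $A=\cO_\fp$ and $B_0=1/\varpi$. Thus assumption (ii) holds, and that case has been proved.

\medskip
\emph{Case} (b). Put $m_j=a+j(p-1)a$. We first show by induction that
\begin{equation}\label{eq:ind}
\varpi^{v-j}\cB\subset\cM_{m_j}\qquad(0\le j\le v).
\end{equation}
For $j=0$ this follows from the definition of $v$. Suppose that it holds for some $j<v$, and let $x\in\varpi^{v-j}\cB$. Since $p(v-j)-1\ge v-j$, the element $x^p/\varpi$ also lies in $\varpi^{v-j}\cB$. Lemma \ref{lem:modules} (2) gives $x/\varpi\in\cM_{m_{j+1}}$, which proves \eqref{eq:ind}. In particular,
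\[
\cB\subset\cM_{m_v}.
\]

We now use ramification to go beyond $\cB$. By the approximation theorem for valuations, there is $y\in\cB$ with
\[
\ord_\fP y=\lceil e_\fP/p\rceil\qquad\text{for all $\fP$ above $\fp$.}
\]
For $x\in y\cB$, both $x$ and $x^p/\varpi$ lie in $\cB$. By Lemma \ref{lem:modules} (2), $(y/\varpi)\cB\subset\cM_{m_{v+1}}$. By Lemma \ref{lem:modules} (1), we also have $\eta\cB\subset\cM_{m_v+a}\subset\cM_{m_{v+1}}$. Hence $\cM_{m_{v+1}}$ contains the fractional ideal
\[
\fc=(y/\varpi)\cB+\eta\cB.
\]

We claim that
\begin{equation}\label{eq:ord}
\kappa\ord_\fP\fc\le-e_\fP\qquad\text{for all $\fP$ above $\fp$.}
\end{equation}
If $e_\fP=1$, then $\fP$ is a pole of $\eta$ by \eqref{eq:obs}, so $\ord_\fP\fc\le-1$. Let $e=e_\fP\ge2$. Then $\ord_\fP\fc\le\lceil e/p\rceil-e$. If $p$ is odd or $e$ is even, we have $\lceil e/p\rceil\le e/2$. If $p=2$ and $e$ is odd, we have $\lceil e/p\rceil=(e+1)/2\le2e/3$ and $\kappa=3$. This proves \eqref{eq:ord}.

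By \eqref{eq:ord}, $1/\varpi$ lies in $\fc^\kapp$, so it is a finite sum of products of $\kappa$ elements of $\cM_{m_{v+1}}$. Lemma \ref{lem:modules} (1) gives $1/\varpi\in\cM_M$ with
\[
M=m_{v+1}+(\kappa-1)a=(D-1)\bigl((p-1)(v+1)+\kappa\bigr).
\]
Since $f_{1/\varpi}$ is the constant series $1/\varpi$, this is \eqref{eq:goal2}.

\medskip
\emph{Case} (c). Write the minimal polynomial of $\eta-c$ as
\[
P(X)=X^D+\varpi\sum_{i=0}^{D-1}b_iX^i,\qquad b_i\in\cO_\fp,\quad b_0\in\cO_\fp^\times.
\]
The series $h=f-c$ lies in $\cO_\fp[[z]]$ and is supported on $\Gamma$. By Lemma \ref{lem:thin}, $P(h)$ is $D$-thin. Hence $h^D/\varpi$ is $D$-integral.

Write $q=p^\ell$, and put $n_j=\lceil D/p^j\rceil$ for $0\le j\le\ell$. Then $n_0=D$ and $n_\ell=1$. Since $n_j=q/p^j-\lfloor(q-D)/p^j\rfloor$, the numbers
\[
d_j=pn_{j+1}-n_j\qquad(0\le j<\ell)
\]
are the base-$p$ digits of $q-D$. Suppose that $h^{n_j}/\varpi$ is $m$-integral. Multiplying by $h^{d_j}$, we see that $(h^{n_{j+1}})^p/\varpi$ is $(m+d_j)$-integral. By Lemma \ref{lem:frob}, so is $h^{n_{j+1}}/\varpi$. After $\ell$ steps we find that $h/\varpi$ is $(D+w_p(q-D))$-integral.

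Put $M=2D-1+w_p(q-D)$. By Lemma \ref{lem:product} (2) with $a=1$, the series $(h/\varpi)^i$ is $M$-integral for $1\le i\le D$. So every term on the right-hand side of
\[
\frac{b_0}\varpi=\frac{P(h)}{\varpi^2}-\varpi^{D-2}\left(\frac h\varpi\right)^D-\sum_{i=1}^{D-1}b_i\varpi^{i-1}\left(\frac h\varpi\right)^i
\]
is $M$-integral. Since $b_0$ is a unit of $\cO_\fp$, we obtain \eqref{eq:goal2}.

\medskip
It remains to check effectivity. In each case, \eqref{eq:goal} is derived by finitely many applications of the lemmas. In case (b), we start from one expression of $1/\varpi$ as a sum of products and trace the argument backwards. Only finitely many elements of $K$ occur, and they can be computed from $\beta$, $\eta$ and $\fp$. The constants in each lemma can be computed from $\beta$, $S$, the polynomials involved and the constants in its hypotheses. Thus $C_5$ and $C_6$ are effectively computable, and Theorem \ref{thm:signed} is proved. \qed

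\end{document}
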